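\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\proj}{\operatorname{proj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\tsilt}{\operatorname{\mathsf{2silt}}}
\newcommand{\sttilt}{\operatorname{\mathsf{s\tau\text{-}tilt}}}
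\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Dense $g$-fans of rank two]{Dense $g$-fans of rank two and posets of support $\tau$-tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $g$-fan of an algebra with two simple modules misses a closed set of directions in the plane. Over every field, we determine which topological spaces occur as this set when the fan is dense. They are exactly the countable compact spaces of finite Cantor--Bendixson rank. We also prove that the rays of such a fan stay in a bounded part of the Farey graph, and that the ordinals occurring as chains in the corresponding support $\tau$-tilting posets are exactly those below $\omega^\omega$.
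\end{abstract}
\maketitle

\section{Introduction}
Adachi, Iyama and Reiten \cite{AIR} enlarged the class of tilting modules to that of support $\tau$-tilting modules, in which every summand can be exchanged. For a finite dimensional algebra $\Lambda$ the exchanges are recorded by two objects:
\begin{itemize}
\item the poset $\sttilt\Lambda$, whose Hasse quiver describes mutation;
\item the $g$-fan $\Sigma(\Lambda)$, whose maximal cones correspond to the elements of $\sttilt\Lambda$ \cite{DIJ}.
\end{itemize}
Aoki, Higashitani, Iyama, Kase and Mizuno posed the problem of deciding which fans are $g$-fans \cite[Problem 1.7]{AHIKM1}. In rank two they proved the following. The poset version of its first part had been obtained by Kase \cite{K2}.

\begin{theorem}[\cite{AHIKM2}]\label{known}
Let $k$ be a field.
\begin{enumerate}[{\rm(1)}]
\item Every complete nonsingular fan in $\R^2$ having the first and the third quadrant among its cones is the $g$-fan of a $k$-algebra.
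\item For each integer $N\geq1$ there is a $k$-algebra $\Lambda$ with two simple modules such that the Hasse quiver of $\sttilt\Lambda$ has exactly $N$ connected components.
\end{enumerate}
\end{theorem}

The next class after the complete fans is that of the dense fans. An algebra with a dense $g$-fan is called \emph{$g$-tame}, and all tame algebras over an algebraically closed field have this property \cite{PY}. A dense fan of rank two misses a closed, nowhere dense set $Z(\Lambda)$ of directions, and this set cuts the Hasse quiver into its components. For special biserial algebras $Z(\Lambda)$ is countable, by a theorem of Asai \cite{As}. We know of no earlier description of it for general $g$-tame algebras.

In this paper we classify the spaces $Z(\Lambda)$, which solves the realization problem for dense fans of rank two at the level of the topology of their complements (Theorem~\ref{main}). Missed directions can accumulate, their accumulation points can accumulate, and so on to any finite depth, but never further. The first new case is an explicit algebra of dimension $16$. It shows that the infinitely many components asked for in \cite{T} and \cite{AHIKM2} occur already with two simple modules.

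The construction resembles an argument of Kase \cite{K1}. To realize the weak order on a symmetric group, he writes down one family of two-term complexes over many different algebras, and proves that the vanishing of $\Hom(X,Y[1])$ within the family does not depend on the algebra. The poset of a model algebra is thereby carried into each of the others. (Terland \cite{T} transports presilting complexes along additive functors in a related way.) We carry the poset of an arbitrary model into a single algebra infinitely many times, with the copies placed in the cones of the Kronecker fan. The upper bound comes from a convexity property of $\dim\Hom(X,Y[1])$, which starts from a formula of Fei \cite{F}.

\subsection*{Notation}
The field $k$ is arbitrary. Unless stated otherwise, algebras are finite dimensional over $k$ and modules are finite dimensional right modules.
\begin{enumerate}[1.]
\item A \emph{two-point algebra} is a basic algebra $\Lambda$ with exactly two simple modules. We fix primitive idempotents with $1=e_1+e_2$, put $P_i=e_i\Lambda$, and identify $\Hom(P_j,P_i)$ with $e_i\Lambda e_j$. Paths are composed from left to right.
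\item A local algebra $R$ is \emph{elementary} if $R/\rad R=k$.
\item $M^{a\times b}$ is the set of $a\times b$ matrices with entries in $M$. Such a matrix has \emph{size} $(a,b)$. The values $a=0$ and $b=0$ are allowed.
\item For $x=(a,b)$ and $y=(a',b')$ we put $\det(x,y)=ab'-a'b$ and $|x|=|a|+|b|$. A \emph{direction} is a half-line in $\R^2$ starting at the origin. The directions form a circle.
\item $\cH(\mathbb P)$ is the Hasse quiver of a poset $\mathbb P$.
\end{enumerate}

\section{Preliminary}
This section collects what we need about silting complexes, about their fans in the plane, and about countable compact spaces.

\subsection{Silting complexes and $g$-fans}
An object $C$ of $\Kb(\proj\Lambda)$ is \emph{two-term} if it is isomorphic to a complex concentrated in degrees $-1$ and $0$. Its class $[C]\in K_0(\proj\Lambda)$ is its \emph{$g$-vector}. A two-term complex $C$ is \emph{presilting} if $\Hom(C,C[1])=0$, and \emph{silting} if it also generates $\Kb(\proj\Lambda)$ as a thick subcategory. The basic two-term silting complexes form a poset $\tsilt\Lambda$, in which $C\geq C'$ means $\Hom(C,C'[1])=0$. From now on, presilting and silting complexes are always two-term.

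\begin{theorem}[{\cite{AIR}, \cite{DIJ}; see also \cite{AHIKM1}}]\label{basic}
Let $\Lambda$ be an algebra with $n$ simple modules.
\begin{enumerate}[{\rm(1)}]
\item The posets $\tsilt\Lambda$ and $\sttilt\Lambda$ are isomorphic.
\item Each presilting complex is a direct summand of a silting complex. It has at most $n$ non-isomorphic indecomposable summands, with equality if and only if it is silting.
\item A basic presilting complex with $n-1$ indecomposable summands is a summand of exactly two elements of $\tsilt\Lambda$. The pairs arising in this way are the pairs joined by an arrow of $\cH(\tsilt\Lambda)$.
\item A presilting complex is determined by its $g$-vector. It is isomorphic to a complex whose two terms have no common indecomposable summand.
\item The $g$-vectors of the indecomposable summands of a basic silting complex form a basis of $K_0(\proj\Lambda)$. The cones spanned by these bases, with their faces, form a fan $\Sigma(\Lambda)$ in $K_0(\proj\Lambda)\otimes\R$.
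\end{enumerate}
\end{theorem}

We write $|\Sigma(\Lambda)|$ for the union of the cones. By (4) and (5), each lattice point of $|\Sigma(\Lambda)|$ is the $g$-vector of a unique presilting complex. Several such points lie in a common cone if and only if the direct sum of their complexes is presilting.

For a module $Y$, define a linear form on $K_0(\proj\Lambda)$ by $\langle[P],Y\rangle=\dim_k\Hom(P,Y)$. The next lemma is the presilting case of a result of Fei \cite{F}. We include a proof, which works over any field.

\begin{lemma}\label{tropical}
Let $C$ be a presilting complex and $C'$ a two-term complex. Then
\[\dim_k\Hom(C,C'[1])=\max\{-\langle[C],Y\rangle\mid Y\text{ is a factor module of }H^0(C')\}.\]
\end{lemma}
\begin{proof}
For a module $Y$, let $h^0(Y)$ and $h^1(Y)$ be the dimensions of the kernel and the cokernel of $\Hom(C^0,Y)\to\Hom(C^{-1},Y)$. The left hand side equals $h^1(X)$ for $X=H^0(C')$. The cokernel is a right exact functor of $Y$. Hence every factor module $Y$ of $X$ satisfies
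\[-\langle[C],Y\rangle=h^1(Y)-h^0(Y)\leq h^1(X).\]
The modules with $h^1=0$ form a torsion class, and it contains $H^0(C)$ because $C$ is presilting. Let $Y$ be the torsion-free quotient of $X$. Then $h^1(Y)=h^1(X)$ and $h^0(Y)=\dim_k\Hom(H^0(C),Y)=0$, so equality holds for this $Y$.
\end{proof}

\subsection{Two-point algebras}
Let $\Lambda$ be a two-point algebra. We use the coordinates
\[(a,b)=a[P_1]-b[P_2]\qquad(a,b\in\R).\]
The two-dimensional cones of $\Sigma(\Lambda)$ are called \emph{chambers}, and the one-dimensional cones are called its \emph{rays}.

\begin{definition}
$Z(\Lambda)$ is the space of directions that are not contained in $|\Sigma(\Lambda)|$.
\end{definition}

By Theorem~\ref{basic}, every ray of $\Sigma(\Lambda)$ bounds one chamber on each side. So every non-zero point of $|\Sigma(\Lambda)|$ has a neighbourhood covered by at most two chambers, and we obtain the following.

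\begin{lemma}\label{arcs}
The set $Z(\Lambda)$ is closed in the circle, and the rays of $\Sigma(\Lambda)$ can accumulate only at points of $Z(\Lambda)$. The connected components of $\cH(\sttilt\Lambda)$ are in bijection with those of the complement of $Z(\Lambda)$ in the circle.
\end{lemma}

By Theorem~\ref{basic}\,(4), each chamber lies in a coordinate quadrant. Two of the quadrants are the chambers of $\Lambda$ and $\Lambda[1]$. The other two are exchanged by renumbering the idempotents, so it is enough to study
\[\D=\{(a,b)\mid a,b\geq0\}.\]
The part of the fan in $\D$ depends only on a triangular part of $\Lambda$. This is the sign decomposition of \cite{Ao,AHIKM1}, which we now make explicit.

A \emph{triple} $\bM=(R,M,S)$ consists of local algebras $R,S$ and an $R$-$S$-bimodule $M$. It is \emph{elementary} if $R$ and $S$ are elementary. For $d\in M^{a\times b}$ and $d'\in M^{a'\times b'}$ put
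\begin{equation}\label{E}
E(d,d')=M^{a'\times b}\big/\{\varphi d+d'\psi\mid\varphi\in R^{a'\times a},\ \psi\in S^{b'\times b}\}.
\end{equation}
This is the $E$-invariant of Derksen and Fei \cite{DF}. Indeed, consider the triple $(e_1\Lambda e_1,e_1\Lambda e_2,e_2\Lambda e_2)$ of $\Lambda$. The complex $C_d=[P_2^b\xrightarrow{d}P_1^a]$ has $g$-vector $(a,b)$, and
\[\Hom(C_d,C_{d'}[1])=E(d,d').\]
Every presilting complex with $g$-vector in $\D$ is of the form $C_d$. Hence the spaces \eqref{E} determine the chambers of $\Lambda$ in $\D$.

Every triple $\bM$ is the triple of the algebra $\Lambda(\bM)=\left(\begin{smallmatrix}R&M\\0&S\end{smallmatrix}\right)$, for which $-\D$ is a chamber. We put $Z(\bM)=Z(\Lambda(\bM))$, and we call $\bM$ \emph{dense} if $\Lambda(\bM)$ is $g$-tame. The \emph{chambers of $\bM$} are the chambers of $\Lambda(\bM)$ in $\D$.

\begin{remark}\label{balance}
The space \eqref{E} depends only on the images of $R$ and $S$ in $\End_k(M)$. If $\bM$ is elementary, then $\Gamma=R\otimes_kS$ is an elementary local algebra mapping onto both $R$ and $S$. So $\bM$ may be replaced by a triple of the form $(\Gamma,M,\Gamma)$. In the same way, one $\Gamma$ can be chosen for two given elementary triples.
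\end{remark}

\subsection{Countable compact spaces and the Farey graph}
For a space $Z$, put $Z^{(0)}=Z$ and let $Z^{(r+1)}$ be the set of non-isolated points of $Z^{(r)}$. This operation commutes with finite unions of closed sets and with restriction to open sets. We use the finite rank case of a classical theorem.

\begin{theorem}[\cite{MS}]\label{MS}
Let $Z$ and $Z'$ be countable compact Hausdorff spaces, and let $r\geq0$. If $Z^{(r)}$ and $Z'^{(r)}$ are non-empty finite sets of the same cardinality, then $Z$ and $Z'$ are homeomorphic.
\end{theorem}

The \emph{Farey graph} has the primitive vectors of $\Z^2$ as vertices, with $u$ and $v$ joined if $\det(u,v)=\pm1$. A \emph{Farey cone} is a cone $\cone(u,v)\subset\D$ with $u,v\in\Z^2$ and $\det(u,v)=1$.

\section{Main result}
The spaces that occur are singled out by the following condition.

\begin{condition}\label{cond}
Let $Z$ be a topological space, possibly empty.
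\begin{enumerate}[(a)]
\item $Z$ is compact, Hausdorff and countable.
\item $Z^{(r)}=\emptyset$ for some integer $r\geq0$.
\end{enumerate}
\end{condition}

\begin{example}\label{ex}
\begin{enumerate}[(1)]
\item For the Kronecker algebra, $Z(\Lambda)$ consists of the single direction of $(1,1)$.
\item Let $Q$ be the quiver with vertices $1,2$, four loops $\alpha_1,\alpha_2,\beta_1,\beta_2$ at $1$, and two arrows $\gamma_1,\gamma_2\colon1\to2$. Let $I$ be the ideal generated by
\begin{gather*}
\alpha_i\alpha_j,\qquad\beta_i\beta_j,\qquad\alpha_i\beta_j+\beta_i\alpha_j\qquad(i,j\in\{1,2\}),\\
\alpha_1\gamma_2,\quad\alpha_2\gamma_1,\quad\beta_1\gamma_2,\quad\beta_2\gamma_1,\quad
\alpha_1\gamma_1-\alpha_2\gamma_2,\quad\beta_1\gamma_1-\beta_2\gamma_2.
\end{gather*}
The algebra $\Lambda=kQ/I$ has dimension $16$ and is $g$-tame. The space $Z(\Lambda)$ consists of the directions of
\[(j,\,3j\pm2)\quad(j=1,3,5,\dots)\qquad\text{and}\qquad(1,3).\]
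Thus $Z(\Lambda)^{(1)}$ is one point. This is proved in Section~\ref{remarks}.
\end{enumerate}
\end{example}

\begin{theorem}\label{main}
Let $k$ be a field. A topological space is homeomorphic to $Z(\Lambda)$ for some $g$-tame two-point $k$-algebra $\Lambda$ if and only if it satisfies Condition~\ref{cond}.

Moreover, let $\Lambda$ be such an algebra and put $m=\max\{\dim_ke_1\Lambda e_2,\ \dim_ke_2\Lambda e_1\}$. Then $Z(\Lambda)^{(m)}=\emptyset$. Every ray of $\Sigma(\Lambda)$, and every direction in $Z(\Lambda)$, is spanned by a primitive vector at distance at most $m$ from $\{\pm[P_1],\pm[P_2]\}$ in the Farey graph.
\end{theorem}

\begin{remark}
The density hypothesis is needed. For the quiver with three arrows $1\to2$, the space $Z(\Lambda)$ is an arc with irrational end points. Note also that Theorem~\ref{main} describes $Z(\Lambda)$ up to homeomorphism and restricts the position of the rays, but it does not list the dense $g$-fans themselves. That finer question, and the case of fans which are not dense, are not settled here.
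\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Carrying a model into another algebra}
Our basic tool is the following lemma.

\begin{lemma}\label{transfer}
Let $\bM=(R,M,S)$ be a dense triple, $\Lambda$ a two-point algebra, and $\iota\colon\R^2\to K_0(\proj\Lambda)\otimes\R$ a linear isomorphism. Suppose that to each matrix $d$ over $M$, of size $(a,b)$, there is attached a two-term complex $X_d$ over $\Lambda$ with $g$-vector $\iota(a,b)$, such that
\[\Hom(X_d,X_{d'}[1])\simeq E(d,d')\qquad\text{for all }d,d'.\]
Then the directions of $Z(\Lambda)$ lying in $\iota(\D)$ are exactly those of $\iota(Z(\bM))$. In particular, $|\Sigma(\Lambda)|$ is dense in $\iota(\D)$ and contains its two boundary half-lines.
\end{lemma}
\begin{proof}
Let $\sigma$ be a chamber of $\bM$, given by $C_{d_1}\oplus C_{d_2}$. Then $X_{d_1}\oplus X_{d_2}$ is presilting, so $\iota(\sigma)$ lies in a cone of $\Sigma(\Lambda)$. This proves one inclusion.

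Conversely, let $\theta\in Z(\bM)$ and suppose that $\iota(\theta)\subset|\Sigma(\Lambda)|$. Then there is a non-degenerate arc $J$ of directions in $\D$, with end point $\theta$, such that $\iota(J)$ lies in one chamber of $\Lambda$. The arc $J$ contains infinitely many rays of $\Sigma(\Lambda(\bM))$. Otherwise some open subarc ending at $\theta$ contains no ray. By density this subarc meets a chamber, so it lies in that chamber, and then so does $\theta$.

Choose three rays in $J$, with indecomposable presilting complexes $C_{d_1},C_{d_2},C_{d_3}$. The $X_{d_i}$ are presilting and their $g$-vectors lie in one chamber, so their direct sum is presilting. Hence $E(d_i,d_j)=0$ for all $i,j$, and $C_{d_1}\oplus C_{d_2}\oplus C_{d_3}$ is presilting. This contradicts Theorem~\ref{basic}\,(2).
\end{proof}

\subsection{`If' part}
We use two operations on triples. The first is a variant of the Gluing Theorem of \cite{AHIKM2}. For $N_1=N_2=0$ it produces a bimodule which is cyclic on both sides, as in the condition of \cite{K1}.

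\begin{proposition}\label{glue}
For dense elementary triples $\bM_1$ and $\bM_2$, there is a dense elementary triple $\bM$ such that $Z(\bM)$ is homeomorphic to $Z(\bM_1)\sqcup Z(\bM_2)$.
\end{proposition}
\begin{proof}
By Remark~\ref{balance} we may write $\bM_i=(\Gamma,N_i,\Gamma)$. Let $M=\Gamma\oplus N_1\oplus N_2$ be the trivial extension algebra, in which $N_1\oplus N_2$ is an ideal of square zero. Its subalgebras $R=\Gamma\oplus N_2$ and $S=\Gamma\oplus N_1$ give an elementary triple $\bM=(R,M,S)$.

For $d\in N_1^{a\times b}$ put $\widehat d=\binom{d}{1_b}\in M^{(a+b)\times b}$. Let $d'\in N_1^{a'\times b'}$. Then $E(\widehat d,\widehat{d'})$ is the quotient of $M^{(a'+b')\times b}$ by the matrices
\[\varphi_1d+\varphi_2+\binom{d'\psi}{\psi},\]
where $\varphi_1,\varphi_2$ have entries in $R$ and $\psi$ has entries in $S$. The term $\varphi_2$ reduces the entries to $M/R=N_1$. The $N_1$-component of $\psi$ then removes the lower block without changing the upper one. In the upper block only the $\Gamma$-components of $\varphi_1$ and $\psi$ act. What remains is the space $E(d,d')$ of $\bM_1$. So Lemma~\ref{transfer} applies to $\bM_1$, with $X_d=C_{\widehat d}$ and $\iota_1(a,b)=(a+b,b)$.

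Exchanging rows with columns and $R$ with $S$, we see that it applies to $\bM_2$, with the matrices $(1_a\ \ d)$ and $\iota_2(a,b)=(a,a+b)$. The cones $\iota_1(\D)$ and $\iota_2(\D)$ cover $\D$ and meet along a common boundary half-line. The assertion follows.
\end{proof}

The second operation needs some preparation. Fix an elementary triple $\bM=(\Gamma,N,\Gamma)$, and let $\Delta=\Gamma\oplus N$ be the trivial extension, so that $N^2=0$. With a central variable $t$, put
\[A_+=\Delta[t],\qquad A_-=\Gamma\oplus t^{-1}\Delta[t^{-1}],\qquad A_0=\Delta[t,t^{-1}].\]
These are the rings of sections of the coherent sheaf of algebras
\[\A=(\cO\otimes_k\Gamma)\oplus(\cO(-1)\otimes_kN)\]
on the two standard charts of $\mathbb P^1_k$ and on their intersection. Directly from the definitions,
\begin{equation}\label{rings}
A_++A_-=A_0,\quad A_+\cap A_-=\Gamma,\quad tA_+\cap A_-=0,\quad A_0=tA_+\oplus N\oplus A_-.
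\end{equation}

We work in the derived category $\mathcal D$ of quasi-coherent right $\A$-modules. For $g\in\mathrm{GL}_r(A_0)$, let $F^g$ be the locally free $\A$-module obtained by gluing the column modules $A_+^r$ and $A_-^r$ by the rule $s_+=gs_-$. Extensions between such modules are computed by the \v Cech complex of the two affine charts. Thus $\Ext^i(F^g,F^h)=0$ for $i\geq2$, while $\Hom(F^g,F^h)$ and $\Ext^1(F^g,F^h)$ are the kernel and the cokernel of
\[\partial\colon A_+^{r'\times r}\oplus A_-^{r'\times r}\to A_0^{r'\times r},\qquad\partial(x,y)=xg-hy,\]
where $h\in\mathrm{GL}_{r'}(A_0)$. Twisting by $\cO(n)$ is an autoequivalence, and it replaces $g$ by $t^ng$.

Put $L_n=\A(n)$, the module glued by $t^n$. Then $\End(L_n)=\Gamma$, and
\begin{equation}\label{line}
\Ext^1(L_i,L_j)=A_0/(t^iA_++t^jA_-)=0\qquad(i\leq j).
\end{equation}
For $d\in N^{a\times b}$, let $F_d$ be the module glued by $\left(\begin{smallmatrix}1_a&d\\0&t1_b\end{smallmatrix}\right)$. There is an exact sequence
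\begin{equation}\label{ses}
0\to L_0^a\to F_d\to L_1^b\to0.
\end{equation}

\begin{lemma}\label{ext}
For all matrices $d,d'$ over $N$ we have $\Ext^1(F_d,F_{d'})\simeq E(d,d')$.
\end{lemma}
\begin{proof}
Let $d$ and $d'$ have sizes $(a,b)$ and $(a',b')$. In block form,
\begin{equation}\label{block}
\partial(x,y)=\begin{pmatrix}
x_{11}-y_{11}-d'y_{21}&\ x_{11}d+tx_{12}-y_{12}-d'y_{22}\\
x_{21}-ty_{21}&\ x_{21}d+tx_{22}-ty_{22}
\end{pmatrix}.
\end{equation}
Since $A_++A_-=A_++tA_-=A_0$, we can prescribe the block $(2,1)$ arbitrarily, and after that the blocks $(1,1)$ and $(2,2)$. So the cokernel of $\partial$ is the quotient of $A_0^{a'\times b}$ by the blocks $(1,2)$ of those $\partial(x,y)$ whose other three blocks vanish. By \eqref{rings}, the free variables $x_{12}$ and $y_{12}$ reduce $A_0^{a'\times b}$ to $N^{a'\times b}$.

Let a bar denote reduction modulo the ideal $N[t,t^{-1}]$. If the diagonal blocks vanish, then $\bar x_{11}=\bar y_{11}$ and $\bar x_{22}=\bar y_{22}$. These matrices have entries in $\Gamma[t]\cap\Gamma[t^{-1}]=\Gamma$. Call them $\varphi$ and $\psi$. As $N^2=0$, we get
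\[x_{11}d-d'y_{22}=\varphi d-d'\psi.\]
Every pair $(\varphi,\psi)$ occurs, as we see by taking constant block diagonal matrices $x=y$. Comparing with \eqref{E} gives the assertion.
\end{proof}

Choose a minimal generating set $n_1,\dots,n_p$ of the left $\Gamma$-module $N$, and let $\delta\in N^{p\times1}$ be the column with these entries. Put
\[V=F_\delta,\qquad T=V\oplus L_0,\qquad\Lambda=\End(T).\]
Here $V$ is a universal extension of $L_1$ by copies of $L_0$, as in the construction of tilting bundles in \cite{HP}. For $N=0$ and $\Gamma=k$, the module $T$ is Beilinson's tilting bundle on $\mathbb P^1$.

\begin{lemma}\label{tilting}
\begin{enumerate}[{\rm(1)}]
\item $\Ext^1(T,F_d)=0$ for every $d$. In particular, $\Ext^i(T,T)=0$ for $i\neq0$.
\item $\End(V)$ is an elementary local algebra, and $V\not\simeq L_0$. Hence $\Lambda$ is a two-point algebra whose triple is elementary.
\end{enumerate}
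\end{lemma}
\begin{proof}
(1) We have $\Ext^1(L_0,F_d)=0$ by \eqref{line} and \eqref{ses}. Since the $n_i$ generate $N$, every column over $N$ has the form $\varphi\delta$. So $E(\delta,d)=0$, and Lemma~\ref{ext} gives $\Ext^1(V,F_d)=0$. Finally, $T=F_d$ for a suitable $d$.

(2) Let $(x,y)$ be an endomorphism of $V$, so that \eqref{block} vanishes with $d=d'=\delta$. It is determined by $x$. As in the proof of Lemma~\ref{ext}, $\bar x_{11}=\varphi\in\Gamma^{p\times p}$ and $\bar x_{22}=\psi\in\Gamma$. By \eqref{rings}, the vanishing of the block $(1,2)$ gives $\varphi\delta=\delta\psi$ and $x_{12}=0$. Hence $x\mapsto\psi+\rad\Gamma$ is an algebra homomorphism from $\End(V)$ onto $k$.

Suppose that $\psi\in\rad\Gamma$. Then $\varphi^j\delta=\delta\psi^j=0$ for large $j$. By the minimality of the generating set, the entries of $\varphi^j$ lie in $\rad\Gamma$, so $\varphi$ is nilpotent. Thus $\bar x$ is block triangular with nilpotent diagonal blocks, and $x$ is nilpotent. This proves that $\End(V)$ is local with residue field $k$.

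If $p>0$, then $V$ and $L_0$ have different ranks. If $p=0$, then $V=L_1$ and $\Hom(L_1,L_0)=0$ by \eqref{rings}.
\end{proof}

By Lemma~\ref{tilting}\,(1) and induction on the lengths of complexes, the natural functor
\[\Kb(\proj\Lambda)\simeq\Kb(\add T)\to\mathcal D\]
is fully faithful. We identify $\Kb(\proj\Lambda)$ with its image, a triangulated subcategory of $\mathcal D$, and number the idempotents so that $P_1=V$ and $P_2=L_0$. The image contains $L_1$ by \eqref{ses}. The Euler sequences
\[0\to L_{n-1}\to L_n^2\to L_{n+1}\to0\]
show that it contains every $L_n$, and therefore every $F_d(n)$. In our coordinates $[L_0]=(0,-1)$ and $[L_1]=(1,p)$. Hence
\begin{equation}\label{classes}
[L_n]=nz+(0,-1),\qquad\text{where }z=(1,p+1).
\end{equation}

\begin{lemma}\label{twoterm}
For every $d$, the following objects are two-term complexes over $\Lambda$:
\[X_{d,n}=\begin{cases}F_d(n)&(n\geq0),\\F_d(n)[1]&(n<0).\end{cases}\]
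\end{lemma}
\begin{proof}
Looking at the extreme terms of a minimal complex, we see that $X\in\Kb(\proj\Lambda)$ is two-term if and only if $\Hom(T,X[i])=0$ for $i\geq1$ and $\Hom(X,T[i])=0$ for $i\geq2$. Since $\Ext^{i}$ vanishes between our modules for $i\geq2$, it remains to show that
\[\Ext^1(T,F_d(n))=0\quad(n\geq0),\qquad\Ext^1(F_d(n),T)=0\quad(n<0).\]
For $n=0$ this is Lemma~\ref{tilting}\,(1). For $n\neq0$ it follows from \eqref{line}, because $T$ is filtered by $L_0,L_1$ and $F_d(n)$ is filtered by $L_n,L_{n+1}$.
\end{proof}

Let $\bM^\sharp$ be the triple of $\Lambda$. Define
\[\iota_n(a,b)=\pm\big(a[L_n]+b[L_{n+1}]\big),\]
with the sign $+$ for $n\geq0$ and the sign $-$ for $n<0$.

\begin{proposition}\label{insert}
If $\bM$ is a dense elementary triple, then so is $\bM^\sharp$, and
\[Z(\bM^\sharp)=\{\R_{\geq0}z\}\sqcup\bigsqcup_{n\in\Z}\iota_n(Z(\bM)).\]
Each set $\iota_n(Z(\bM))$ is open and closed in $Z(\bM^\sharp)$. Every neighbourhood of the direction of $z$ contains all but finitely many of these sets.
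\end{proposition}
\begin{proof}
Fix $n$. By \eqref{ses} and Lemmas~\ref{ext} and~\ref{twoterm}, the complexes $X_{d,n}$ and the map $\iota_n$ satisfy the hypothesis of Lemma~\ref{transfer}.

By \eqref{classes}, the cones $\iota_n(\D)$ are spanned by consecutive terms of the two sequences
\[jz+(0,-1)\quad(j\geq0)\qquad\text{and}\qquad jz+(0,1)\quad(j\geq0).\]
They have disjoint interiors and accumulate only at the direction of $z$. Together with this direction they cover the half-plane $a\geq0$, which is the union of $\D$ and the chamber of $\Lambda$. So Lemma~\ref{transfer} shows that $\bM^\sharp$ is dense, and it describes $Z(\bM^\sharp)$ away from $z$. It also shows that the boundaries of the cones $\iota_n(\D)$ avoid $Z(\bM^\sharp)$.

Finally, the $L_n$ with $n\geq0$ are indecomposable presilting complexes, and their rays accumulate at the direction of $z$. By Lemma~\ref{arcs} this direction belongs to $Z(\bM^\sharp)$.
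\end{proof}

\begin{proposition}\label{ifpart}
Every space satisfying Condition~\ref{cond} is homeomorphic to $Z(\Lambda)$ for a $g$-tame two-point algebra $\Lambda$.
\end{proposition}
\begin{proof}
The triple $\bM_{-1}=(k,0,k)$ is dense, and $Z(\bM_{-1})=\emptyset$. Using Remark~\ref{balance} at each step, define $\bM_r=\bM_{r-1}^\sharp$ for $r\geq0$. By Proposition~\ref{insert} and induction, $Z(\bM_r)$ is countable and $Z(\bM_r)^{(r)}$ is a single point.

Let $Z\neq\emptyset$ satisfy Condition~\ref{cond}, and let $r$ be maximal with $Z^{(r)}\neq\emptyset$. Then $Z^{(r)}$ is compact and discrete, so it is finite, say of cardinality $s$. Glue $s$ copies of $\bM_r$ by Proposition~\ref{glue}. By Theorem~\ref{MS}, the resulting triple $\bM$ satisfies $Z(\Lambda(\bM))\simeq Z$.
\end{proof}

\subsection{`Only if' part}
Now let $\Lambda$ be any $g$-tame two-point algebra. Let $\mathcal R$ be the set of lattice points of $\D\cap|\Sigma(\Lambda)|$. For $x\in\mathcal R$, let $C(x)$ be the presilting complex with $g$-vector $x$. Put
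\[\ep(y,x)=\dim_k\Hom(C(y),C(x)[1])\qquad(x,y\in\mathcal R).\]

\begin{lemma}\label{extend}
The function $\ep$ extends to a continuous function $\D\times\D\to\R_{\geq0}$ with the following properties.
\begin{enumerate}[{\rm(1)}]
\item It is convex and positively homogeneous in each variable.
\item It vanishes on $\sigma\times\sigma$ for each chamber $\sigma\subset\D$.
\item $\ep(x,y)=0$ whenever $\det(x,y)\geq0$.
\item It takes integer values at all pairs of lattice points of $\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c=\dim_k\Lambda$. For $x\in\mathcal R$ we have $\dim_kH^0(C(x))\leq c|x|$. By Lemma~\ref{tropical}, the function $\ep(-,x)$ on $\mathcal R$ is the maximum of finitely many integral linear forms, with coefficients of absolute value at most $c|x|$. The duality $\Hom_\Lambda(-,\Lambda)[1]$ preserves two-term presilting complexes and is linear on $g$-vectors. Applying Lemma~\ref{tropical} to $\Lambda^{\rm op}$, we get the same description of $\ep(y,-)$ for $y\in\mathcal R$, with the bound $c|y|$.

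Extend $\ep$ by homogeneity to the rational points of $\D\cap|\Sigma(\Lambda)|$. These points are dense in $\D$, and on them
\begin{equation}\label{lip}
|\ep(y,x)-\ep(y',x)|\leq c|x||y-y'|,\qquad|\ep(y,x)-\ep(y,x')|\leq c|y||x-x'|.
\end{equation}
So $\ep$ extends continuously to $\D\times\D$, and \eqref{lip} persists. For $x,y\in\mathcal R$, the descriptions of $\ep(-,x)$ and $\ep(y,-)$ as maxima now hold on all of $\D$. Passing to limits gives (1). Property (2) holds at lattice points, and hence everywhere.

By continuity, $\ep(x,x)=0$ for all $x\in\D$. Also $\ep(x,(0,1))=0$, because $C(0,1)=P_2[1]$. If $x\neq0$ and $\det(x,y)\geq0$, then $y$ is a non-negative combination of $x$ and $(0,1)$. So (3) follows from (1).

To prove (4), let $x\in\D$ be a lattice point, not necessarily in $\mathcal R$. Let $\sigma=\cone(y_1,y_2)\subset\D$ be a chamber, with $y_1,y_2$ a basis of $\Z^2$. For $x'\in\mathcal R$ the function $\ep(-,x')$ is linear on $\sigma$, since $\Hom$ is additive. By homogeneity and continuity, so is $\ep(-,x)$. The values $\ep(y_i,x)$ are integers, because $\ep(y_i,-)$ is a maximum of integral forms. Hence $\ep(-,x)$ agrees on $\sigma$ with an integral linear form. By \eqref{lip}, only finitely many forms occur as $\sigma$ varies. Since the chambers are dense, each $y\in\D$ is a limit of points at which $\ep(-,x)$ agrees with one fixed form $\ell$ among these. Then $\ep(y,x)=\ell(y)$, which is an integer if $y$ is a lattice point.
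\end{proof}

For a Farey cone $K=\cone(u,v)$ with $\det(u,v)=1$, define
\[\mu(K)=\ep(v,u)\in\Z_{\geq0}.\]
For example, $\mu(\D)=\dim_k\Hom(P_2[1],P_1[1])=\dim_ke_1\Lambda e_2$. The key point is that $\mu$ drops strictly when we move into the interior of a cone.

\begin{lemma}\label{drop}
Let $K=\cone(u,v)$ be a Farey cone.
\begin{enumerate}[{\rm(1)}]
\item If $x,y\in K$ and $\det(x,y)\geq0$, then $\ep(y,x)\leq\mu(K)\det(x,y)$.
\item If $\mu(K)=0$, then $K$ is contained in a chamber.
\item Suppose that $\mu(K)>0$. If $K'$ is a Farey cone such that $K'\setminus\{0\}$ lies in the interior of $K$, then $\mu(K')<\mu(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $\det(x,y)>0$, so that $\det(x,v)>0$. Then
\[y=\lambda x+\frac{\det(x,y)}{\det(x,v)}\,v\quad(\lambda\geq0),\qquad x=\det(x,v)\,u+\det(u,x)\,v.\]
Using Lemma~\ref{extend}\,(1) and $\ep(x,x)=\ep(v,v)=0$, we obtain
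\[\ep(y,x)\leq\frac{\det(x,y)}{\det(x,v)}\,\ep(v,x)\leq\det(x,y)\,\ep(v,u).\]

(2) By (1) and Lemma~\ref{extend}\,(3), $\ep$ vanishes on $K\times K$. By density, the interior of $K$ meets the interior of a chamber $\sigma$. If $K\not\subset\sigma$, then it also meets the interior of an adjacent chamber $\sigma'$. Take lattice points $x,y\in K$ in the interiors of $\sigma$ and $\sigma'$. Then $C(x)\oplus C(y)$ is presilting and has three non-isomorphic indecomposable summands, which is impossible.

(3) Write $K'=\cone(u',v')$ with $\det(u',v')=1$, and put
\[f(x,y)=\mu(K)\det(x,y)-\ep(y,x).\]
This function is concave in each variable. By (1), it is non-negative when $x,y\in K$ and $\det(x,y)\geq0$. We must show that $f(u',v')>0$, so suppose that $f(u',v')=0$.

A non-negative concave function on a convex set which vanishes at an interior point vanishes identically. Since $v'$ is interior to $\cone(u',v)$, the function $f(u',-)$ vanishes on $\cone(u',v)$. Now let $y$ be interior to $K'$. Then $f(u',y)=0$, and $u'$ is interior to $\cone(u,y)$. So $f(-,y)$ vanishes on $\cone(u,y)$. Therefore
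\[\ep(y,x)=\mu(K)\det(x,y)>0\]
for all interior points $x,y$ of $K'$ with $\det(x,y)>0$. By density we can choose such $x$ and $y$ in one chamber, and this contradicts Lemma~\ref{extend}\,(2).
\end{proof}

Call a direction \emph{critical} if it is a ray of $\Sigma(\Lambda)$ or belongs to $Z(\Lambda)$. For a cone $K$, let $Z_K$ be the set of directions of $Z(\Lambda)$ lying in $K$.

\begin{proposition}\label{onlyif}
Let $K=\cone(u,v)$ be a Farey cone and $\mu=\mu(K)$. Then $Z_K^{(\mu)}=\emptyset$. Each critical direction in $K$ is spanned by a primitive vector at distance at most $\mu$ from $\{u,v\}$ in the Farey graph.
\end{proposition}
\begin{proof}
We use induction on $\mu$. For $\mu=0$ both assertions follow from Lemma~\ref{drop}\,(2). Let $\mu>0$, and put
\[w_j=u+(j+1)v\quad(j\geq0),\qquad w_j=(1-j)u+v\quad(j\leq0).\]
The cones $K_j=\cone(w_j,w_{j+1})$, for $j\in\Z$, are Farey cones. Apart from the origin they lie in the interior of $K$, and they form a locally finite cover of this interior. By Lemma~\ref{drop}\,(3), $\mu(K_j)\leq\mu-1$ for all $j$.

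Each $w_j$ is joined to $u$ or to $v$ in the Farey graph, so the second assertion follows from the induction hypothesis. That hypothesis also gives $Z_{K_j}^{(\mu-1)}=\emptyset$. By local finiteness, $Z_K^{(\mu-1)}$ contains no direction other than those of $u$ and $v$. A finite space of directions has only isolated points, so $Z_K^{(\mu)}=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The `if' part is Proposition~\ref{ifpart}. Conversely, let $\Lambda$ be a $g$-tame two-point algebra. Apply Proposition~\ref{onlyif} to $K=\D$, for both numberings of the idempotents. This gives the assertions involving $m$. In particular, $Z(\Lambda)$ consists of rational directions and is countable. It is compact and Hausdorff by Lemma~\ref{arcs}, so it satisfies Condition~\ref{cond}.
\end{proof}

\section{Some remarks on components and chains}\label{remarks}
We first compute the algebra obtained from the Kronecker triple $(k,k^2,k)$. In this case $\A$ is the structure sheaf of the first infinitesimal neighbourhood of a line in $\mathbb P^3$.

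\begin{proposition}
The assertions of Example~\ref{ex} hold. For the algebra $\Lambda$ of Example~\ref{ex}\,{\rm(2)}, the quiver $\cH(\sttilt\Lambda)$ has infinitely many connected components.
\end{proposition}
\begin{proof}
For $\bM=(k,0,k)$ we have $p=0$ and $\bM^\sharp=(k,k^2,k)$. So Proposition~\ref{insert} gives Example~\ref{ex}\,(1).

Now take $\Gamma=k$ and $N=kn_1\oplus kn_2$, so that $p=2$ and $z=(1,3)$. We solve $\partial(x,y)=0$ by means of \eqref{rings} and record the matrix $x$. This gives $\End(L_0)=k$, $\Hom(V,L_0)=0$, and
\begin{align*}
\Hom(L_0,V)&=\left\{\binom{c+s\delta}{r+st+\nu}\ \middle|\ c\in k^{2\times1},\ r,s\in k,\ \nu\in N\right\},\\
\End(V)&=\left\{\begin{pmatrix}\lambda1_2+\delta s&0\\r+st+\nu&\lambda-s\delta\end{pmatrix}\ \middle|\ \lambda\in k,\ r,s\in k^{1\times2},\ \nu\in N^{1\times2}\right\}.
\end{align*}
Hence $\dim_k\End(T)=1+6+9=16$.

Let $\alpha_i$ and $\beta_i$ be the endomorphisms of $V$ in which $r$, respectively $s$, is the $i$-th unit row and all other parameters vanish. Let $\gamma_j\in\Hom(L_0,V)$ be the element in which $c$ is the $j$-th unit column and all other parameters vanish. Matrix multiplication gives
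\[\alpha_j\gamma_j=\binom01,\qquad\beta_j\gamma_j=\binom\delta t,\qquad\alpha_i\gamma_j=\beta_i\gamma_j=0\quad(i\neq j),\]
and $\alpha_i\alpha_j=\beta_i\beta_j=0$. Moreover, $\alpha_i\beta_j=-\beta_i\alpha_j$ is the endomorphism whose only non-zero parameter is the row $\nu$ with $n_i$ in position $j$. So we get a surjection $kQ/I\to\End(T)$. The algebra $kQ/I$ is spanned by the $16$ elements
\[e_1,\quad e_2,\quad\alpha_i,\quad\beta_i,\quad\alpha_i\beta_j,\quad\gamma_j,\quad\alpha_1\gamma_1,\quad\beta_1\gamma_1,\quad\alpha_i\beta_1\gamma_1,\]
and hence the surjection is an isomorphism.

Since $\Hom(V,L_0)=0$, this algebra is $\Lambda((k,k^2,k)^\sharp)$. By \eqref{classes},
\[\iota_n(1,1)=\pm\big((2n+1)z+(0,-2)\big).\]
Proposition~\ref{insert} now yields the stated description of $Z(\Lambda)$. The last assertion follows from Lemma~\ref{arcs}.
\end{proof}

Our results also give a sharp statement about the posets alone.

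\begin{corollary}
An ordinal is isomorphic to a chain in $\sttilt\Lambda$ for some $g$-tame two-point $k$-algebra $\Lambda$ if and only if it is smaller than $\omega^\omega$.
\end{corollary}
\begin{proof}
Let $\Lambda$ be a $g$-tame two-point algebra. By Lemma~\ref{extend}\,(3), the chambers in $\D$ form a chain in $\tsilt\Lambda$, which increases as the chambers approach $[P_1]$. The same holds for the opposite quadrant, with $[P_2]$ in place of $[P_1]$.

Consider a chain of type $\omega^{r+1}$ inside one of these quadrants. We claim that its limit direction lies in $Z(\Lambda)^{(r)}$. For $r=0$ this is Lemma~\ref{arcs}. For $r>0$, the chain is a sequence of blocks of type $\omega^r$. By induction their limits are distinct points of $Z(\Lambda)^{(r-1)}$, and these converge to the limit of the whole chain. This proves the claim. Whenever $\omega^{m+1}$ is partitioned into finitely many parts, one part again has type $\omega^{m+1}$. So Theorem~\ref{main} shows that $\sttilt\Lambda$ contains no chain of type $\omega^{m+1}$.

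Conversely, let $\bM$ be a dense elementary triple and $n<0$. The assignment $C_d\mapsto X_{d,n}$ preserves the spaces $\Hom(-,-[1])$ and the linear independence of $g$-vectors. It therefore embeds the chain of chambers of $\bM$ into that of $\bM^\sharp$. The images lie in the cones $\iota_n(\D)$, whose boundaries are rays of the fan because the $L_j[1]$, for $j\leq0$, are indecomposable presilting complexes. For $n=-1,-2,\dots$ we thus obtain disjoint copies of the chain, in increasing order. The triple $\bM_{-1}$ has one chamber, so by induction the chambers of $\bM_r$ contain a chain of type $\omega^{r+1}$.
\end{proof}

\begin{thebibliography}{AHIKM2}
\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.
\bibitem[Ao]{Ao} T. Aoki, \emph{Classifying torsion classes for algebras with radical square zero via sign decomposition}, J. Algebra \textbf{610} (2022), 167--198.
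\bibitem[AHIKM1]{AHIKM1} T. Aoki, A. Higashitani, O. Iyama, R. Kase and Y. Mizuno, \emph{Fans and polytopes in tilting theory I: Foundations}, arXiv:2203.15213.
\bibitem[AHIKM2]{AHIKM2} T. Aoki, A. Higashitani, O. Iyama, R. Kase and Y. Mizuno, \emph{Fans and polytopes in tilting theory II: $g$-fans of rank $2$}, arXiv:2301.01498.
\bibitem[As]{As} S. Asai, \emph{Non-rigid regions of real Grothendieck groups of gentle and special biserial algebras}, arXiv:2201.09543.
\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), no.~3, 852--892.
\bibitem[DF]{DF} H. Derksen and J. Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.
\bibitem[F]{F} J. Fei, \emph{Tropical $F$-polynomials and general presentations}, arXiv:1911.10513.
\bibitem[HP]{HP} L. Hille and M. Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64} (2014), 625--644.
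\bibitem[K1]{K1} R. Kase, \emph{Weak orders on symmetric groups and posets of support $\tau$-tilting modules}, Internat. J. Algebra Comput. \textbf{27} (2017), 501--546.
\bibitem[K2]{K2} R. Kase, \emph{From support $\tau$-tilting posets to algebras}, arXiv:1709.05049.
\bibitem[MS]{MS} S. Mazurkiewicz and W. Sierpi\'nski, \emph{Contribution \`a la topologie des ensembles d\'enombrables}, Fund. Math. \textbf{1} (1920), 17--27.
\bibitem[PY]{PY} P.-G. Plamondon and T. Yurikusa, \emph{Tame algebras have dense $g$-vector fans}, with an appendix by B. Keller, arXiv:2007.04215.
\bibitem[T]{T} H. U. Terland, \emph{Reduction techniques to identify connected components of mutation quivers}, arXiv:2109.11464.
\end{thebibliography}

\end{document}
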